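\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Group actions for higher zigzag algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sh}[1]{\{#1\}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\DPic}{DPic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
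\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Grant showed that a higher analogue of the braid group acts by spherical
twists on the derived category of a type $A$ higher zigzag algebra, and that
its ``longest element'' acts as a shift composed with an algebra
automorphism. We derive both statements from one calculation with a two-term
complex of projective modules. The main point is that the longest element
commutes with the rotation of the quiver. We work with graded bimodules and
determine the automorphism, signs included. We also reprove the presentation
of these algebras and the action on equivariant sheaves.
\end{abstract}

\tableofcontents

\setlength{\parindent}{0pt}
\setlength{\parskip}{0.8em plus 0.5ex minus 0.2ex}

\section{Introduction}

\subsection{Motivation}

Spherical twists give an action of the braid group on the derived category of
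a type $A$ zigzag algebra \cite{st,rz}. Rouquier and Zimmermann found that
the half twist acts by a shift and an automorphism \cite{rz}. Grant \cite{g}
extended both facts to a family of algebras $Z^d_s$ built from Iyama's higher
Auslander algebras of type $A$. The classical case is $d=1$.

Grant's proofs use a good deal of machinery. For the relations, he computes
tensor products of bimodule complexes over Nakayama algebras and transfers
the result to $Z^d_s$ with the lifting theorem of \cite{g-lifts}. For the
longest element, he compares a product of twists with a truncated bimodule
resolution of $Z^d_s$. This requires Koszul and bar resolutions, the almost
Koszul property and the Nakayama automorphism of higher preprojective
algebras, and a periodicity theorem of Yu.

Our aim is to do without all of these. We follow one projective module at a
time through a word in the twists. Using the rotational symmetry of the
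quiver, we can always choose the word so that the module stays a complex with
at most two indecomposable terms.

\subsection{An example}\label{ss:example}

The algebra $Z^2_2$ is the path algebra of the triangle
\[ a\to b\to c\to a \qquad (a=100,\ b=010,\ c=001) \]
modulo paths of length $4$. The longest element acts as $F_cF_aF_bF_c$, where
$F_y$ is the twist at the projective $P_y$. Apply it to $P_a$:
\[ P_a\ \stackrel{F_c}{\longmapsto}\ (P_c\to P_a)\
\stackrel{F_b}{\longmapsto}\ (P_c\to P_a)\
\stackrel{F_a}{\longmapsto}\ P_c[1]\
\stackrel{F_c}{\longmapsto}\ P_c[2]. \]
The second step changes nothing, because the path from $b$ to $a$ passes
through $c$. The first three steps show that $F_aF_bF_c$ conjugates $F_a$ to
$F_c$, that is,
\[ F_aF_bF_cF_a\cong F_cF_aF_bF_c. \]
This is one of the relations we want. It also says that the longest element
is unchanged when we rotate the triangle, so its values on $P_b$ and $P_c$
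need no further calculation. The general proof has the same shape.

\subsection{Summary of results}

The following four theorems are due to Grant, and we keep his lettering.
Theorems B and C are our main concern. We begin with Theorem A because the
basis which proves it is used in everything else. Throughout, $d,s\geq1$.

\begin{thma}[Theorem \ref{thm:pres}]
The algebra $Z^d_s$ is symmetric, and is given by a quiver with zero
relations and commutativity relations.
\end{thma}

\begin{thmb}[Theorem \ref{thm:action}]
The spherical twists at the $\binom{d+s-1}{d}$ indecomposable projective
modules define a homomorphism from Grant's group $G^d_s$ to the derived
Picard group of $Z^d_s$, graded or ungraded.
\end{thmb}

\begin{thmc}[Theorem \ref{thm:longest}]
This homomorphism sends the longest element $w^d_s$, a word of length
$\binom{d+s}{d+1}$, to ${}_\tau(Z^d_s)[s]\sh{-d-s}$, where $\tau$ is an
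explicit automorphism which rotates the quiver.
\end{thmc}

\begin{thmd}[Theorem \ref{thm:sheaves}]
Let $G=C_{n_1+1}\times\cdots\times C_{n_d+1}\subset SL_{d+1}(\C)$ with every
$n_i\geq s$. Then $G^d_s$ acts by spherical twists on the derived category of
$G$-equivariant coherent sheaves on $\C^{d+1}$.
\end{thmd}

We use the definitions of \cite{g} but none of its results. For Theorems
A--C we quote only Iyama's presentation of his algebras and the invertibility
of a spherical twist.

Several ingredients are borrowed. Proving a relation by conjugating one twist
to another is the method of Seidel and Thomas \cite[Lemma 2.11 and
Proposition 2.13]{st}. The relation for a triangle of twists occurs in work
of Grant and Marsh \cite{gm}. The orthogonality argument for it in Section
\ref{ss:example} is in Zheng's paper \cite[Section 2.2]{zh}, where the method
is attributed to joint work with Donovan; Lemma \ref{lem:key} extends that
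argument. The description of the algebras by exterior monomials is close to
\cite{gl} and \cite[Section 5]{g}, and the reordering of paths in Lemma
\ref{lem:paths} condenses an argument of \cite[Section 3.4]{g}. Recognizing a
twisted regular bimodule from its effect on projectives is standard
\cite{rz}, as are the Hattori--Stallings trace and the word identity
\eqref{eq:garside}, which is familiar from Garside's half twist. The step
which we believe to be new is the proof of Theorem C by translation and
rotation, in Section \ref{ss:rotation}.

\section{Definitions}

Let $\F$ be an algebraically closed field. Modules are finitely generated
left modules and paths compose from left to right, so
$\Hom_A(Ae,Ae')=eAe'$. The grading shift is $(M\sh{i})_j=M_{i+j}$. For an
algebra map $\sigma:A\to A$, the bimodules ${}_\sigma A$ and $A_\sigma$ are
$A$ with the left, respectively right, action twisted by $\sigma$.

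Indices in $\{0,\ldots,d\}$ are read modulo $d+1$. Let
$\delta_0,\ldots,\delta_d$ be the standard basis of $\Z^{d+1}$, and put
\[ \ve_i=\delta_i-\delta_{i-1},\qquad \ve_I=\sum_{i\in I}\ve_i,\qquad
|y|=\sum_{i=0}^d y_i,\qquad h(y)=\sum_{i=0}^d iy_i . \]
We call $h(y)$ the \emph{height} of $y$. Up to a scalar, the only linear
relation between the $\ve_i$ is that their sum is zero. For $1\leq i\leq d$
we also use $u_i(y)=y_i+\cdots+y_d$. This linear form is $1$ on $\ve_i$, is
$-1$ on $\ve_0$, and vanishes on the other $\ve_j$.

The quiver $Q$ has vertex set $Q_0=\{y\in\N^{d+1} : |y|=s-1\}$, where
$0\in\N$. It has an arrow $y\to y+\ve_i$ with \emph{label} $i$ whenever
$y_{i-1}\geq1$. If arrows labelled $i\neq j$ leave $y$, then both paths
labelled $i,j$ and $j,i$ exist; we call them the halves of a \emph{square}.
Deleting the arrows labelled $0$ gives a quiver $Q^+$. Two distinct vertices
are \emph{neighbours} if their difference is some $\ve_I$, and are
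\emph{distant} otherwise.

Iyama's algebra $\Lambda=\Lambda^d_s$ has the following presentation
\cite[Section 6]{iya}, \cite[Section 5]{io}. Its quiver is the opposite of
$Q^+$, all squares commute, and a path of length two with distinct labels is
zero if it is not half of a square. So its quadratic dual $\Lambda^!$ is
$\F Q^+$ modulo these relations:
\begin{equation}\label{eq:rels}
\text{paths labelled $i,i$ are zero;}\qquad
\text{the halves of each square sum to zero.}
\end{equation}

\begin{definition}[\cite{g}]\label{def:z}
The \emph{higher zigzag algebra} $Z^d_s$ is
$\Lambda^!\oplus(\Lambda^!)^*\sh{-d-1}$ with the product
$(a,f)(b,g)=(ab,\,fb+(-1)^{d\deg a}ag)$.
\end{definition}

\section{Presentations of the algebras}

\subsection{A monomial basis}

Let $E$ be the exterior algebra on generators $\xi_0,\ldots,\xi_d$ of degree
$1$, and give $\xi_i$ the weight $\ve_i$. Let $A$ be the graded algebra of
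$Q_0\times Q_0$ matrices whose $(y,z)$ entry lies in the weight $z-y$ part of
$E$. Write $\xi_I$ for the product of the $\xi_i$, $i\in I$, in increasing
order, and $\xi_{I,y}$ for $\xi_I$ placed in position $(y,y+\ve_I)$. These
elements, for $y,y+\ve_I\in Q_0$, form a basis of $A$, and
\begin{equation}\label{eq:mult}
\xi_{I,y}\,\xi_{J,y+\ve_I}=
\begin{cases}
\pm\xi_{I\cup J,y}&\text{if }I\cap J=\emptyset,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Put $e_y=\xi_{\emptyset,y}$ and $x_y=\xi_{\{0,\ldots,d\},y}$. Then $e_yAe_y$
has basis $e_y,x_y$. The space $e_yAe_z$ has dimension $1$ for neighbours and
is zero for distant vertices. Sending the arrow labelled $i$ at $y$ to
$\xi_{i,y}:=\xi_{\{i\},y}$ defines a map $\F Q\to A$ which respects
\eqref{eq:rels}.

\begin{lemma}\label{lem:paths}
Let $s\geq2$, and work in $\F Q$ or $\F Q^+$ modulo \eqref{eq:rels}.
\begin{enumerate}
\item[(i)] Let $I$ be a set of labels with $y,y+\ve_I\in Q_0$. There is a
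path from $y$ whose labels are the elements of $I$, each used once, and it is
unique up to sign.
\item[(ii)] In the case of $Q^+$, or if $s\geq3$, every path with a repeated
label is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the labels by declaring $i-1\prec i$ whenever $y_{i-1}=0$. As $y\neq0$,
this generates a partial order which is a disjoint union of chains. We have
$y+\ve_I\in Q_0$ exactly when $I$ is closed downwards. So the paths in (i)
are the linear extensions of $(I,\prec)$. Any two linear extensions are
connected by swaps of adjacent incomparable elements, and each swap is a
square relation.

For (ii), it suffices to treat a path from $y$ labelled $i,j_1,\ldots,j_k,i$,
where $i,j_1,\ldots,j_k$ are distinct. The case $k=0$ is a relation, so by
induction we need only bring the two labels $i$ closer together. If
$\{i,j_1,\ldots,j_k\}$ has a minimal element other than $i$, use (i) to move
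that element to the front. Otherwise this set is a chain, so $j_r=i+r$ for
all $r$. We can then swap the last two arrows, provided that coordinate $i-1$
is positive at the source of the arrow $j_k$. If $k<d$ this holds because the
arrow $j_k$ does not raise that coordinate and is followed by an arrow $i$.
If $k=d$, which cannot happen in $Q^+$, then $y=(s-1)\delta_{i-1}$ and the
coordinate is $s-2>0$.
\end{proof}

Let $t_0(a)$ be the sum of the coefficients of the elements $x_y$ in $a$. The
form $t_0(ab)$ is nondegenerate, since it pairs each basis element with its
complementary monomial and with no other. The sign rule in $E$ gives
\begin{equation}\label{eq:super}
t_0(ab)=(-1)^{d\deg a}\,t_0(ba).
\end{equation}

\begin{proposition}
We have $Z^d_s\cong A$ as graded algebras.
\end{proposition}

\begin{proof}
Write $A=\Gamma\oplus N$, where $\Gamma$ is spanned by the $\xi_{I,y}$ with
$0\notin I$ and $N$ by those with $0\in I$. Lemma \ref{lem:paths} gives a
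spanning set of $\Lambda^!$ which maps to a basis of $\Gamma$, so
$\Lambda^!\cong\Gamma$. (For $s=1$ both are $\F$.) The ideal $N$ has square
zero. The map $m\mapsto t_0(m\,\cdot)$ identifies it with
$\Gamma^*\sh{-d-1}$ as a right $\Gamma$-module, and by \eqref{eq:super} the
left action acquires the sign in Definition \ref{def:z}.
\end{proof}

From now on we identify $Z^d_s$ with $A$.

\subsection{Symmetry and relations}

Define $t:A\to\F$ by $t(x_y)=(-1)^{dh(y)}$, and $t=0$ on all other basis
elements.

\begin{theorem}\label{thm:pres}
The form $t(ab)$ makes $A$ a symmetric algebra. If $s=1$ then
$A\cong\F[x]/(x^2)$ with $\deg x=d+1$. If $s=2$ then $A$ is $\F Q$ modulo the
paths of length $d+2$. If $s\geq3$ then $A$ is $\F Q$ modulo the relations
that paths labelled $i,i$ vanish and squares commute.
\end{theorem}

\begin{proof}
Adding any $\ve_i$ changes $dh$ by $d$ modulo $2$. This cancels the sign in
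\eqref{eq:super}, so $t(ab)=t(ba)$.

The case $s=1$ is clear. If $s=2$ then $Q$ is an oriented $(d+1)$-cycle,
whose paths of length at most $d+1$ give our basis up to sign and whose
longer paths give zero. If $s\geq3$ then $A$ is $\F Q$ modulo
\eqref{eq:rels}, by Lemma \ref{lem:paths}. To change the signs, put
$\ell_0=\sum_{k=1}^d ku_k$ and $\ell_i=u_1+\cdots+u_{i-1}$ for
$1\leq i\leq d$. Then $\ell_i(\ve_j)+\ell_j(\ve_i)=1$ for all $i\neq j$, so
the rescaled arrows $(-1)^{\ell_i(y)}\xi_{i,y}$ make every square commute.
\end{proof}

\subsection{Automorphisms}

Let $\tau(y_0,\ldots,y_d)=(y_d,y_0,\ldots,y_{d-1})$. As
$\tau\ve_i=\ve_{i+1}$, the rules
\[ e_y\mapsto e_{\tau y},\qquad \xi_i\mapsto(-1)^s\xi_{i+1} \]
define a graded automorphism of $A$, which we also call $\tau$. It sends
$x_y$ to $(-1)^{s(d+1)+d}x_{\tau y}$. For $y\in Q_0$ we have
\begin{equation}\label{eq:height}
h(\tau y)-h(y)=s-1-(d+1)y_d,
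\end{equation}
and it follows that $t\circ\tau=(-1)^st$.

\begin{lemma}\label{lem:inner}
A graded automorphism $\theta$ of $A$ which fixes every $e_y$ and preserves
$t$ is conjugation by a unit of degree $0$.
\end{lemma}

\begin{proof}
The graded pieces of each $e_yAe_z$ have dimension at most $1$, so $\theta$
multiplies each basis element $a$ by a scalar $\lambda_a$. Define scalars
$\mu_y$ by induction on height. Put $\mu_{(s-1)\delta_0}=1$. Any other vertex
$y$ is the target of an arrow $a:y-\ve_i\to y$ of $Q^+$, and we put
$\mu_y=\mu_{y-\ve_i}\lambda_a$. Two choices $i\neq j$ give the same value,
because they complete to a square starting at $y-\ve_i-\ve_j$, whose halves
are nonzero and proportional in $A$.

Let $\mu=\sum\mu_ye_y$. The automorphism $a\mapsto\mu\theta(a)\mu^{-1}$ fixes
$\Gamma$ pointwise and preserves both $N$ and $t$. As $t$ pairs $N$ perfectly
with $\Gamma$, it is the identity.
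\end{proof}

\section{Group actions on derived categories}

\subsection{Spherical twists}

Let $P_y=Ae_y$, and define
\[ X_y=\cone(Ae_y\otimes_\F e_yA\to A),\qquad F_y=X_y\otimes_A-, \]
where the map is multiplication. We quote the following fact \cite{rz},
\cite[Theorem 3.9]{g-per}: over a finite-dimensional symmetric algebra, this
complex is a two-sided tilting complex whenever
$e_yAe_y\cong\F[x]/(x^2)$. Its inverse is $\Hom_A(X_y,A)$, and the unit and
counit are homogeneous. So $X_y$ lies in the group $\DPic^\Z(A)$ of
invertible complexes of graded bimodules, up to isomorphism in the derived
category. We represent elements of this group by bounded complexes which are
projective on each side, and we omit $\otimes_A$ from the notation.

Let $\Hom^\bullet$ denote the sum of the derived Hom spaces over all
homological and grading shifts. Evaluation gives a triangle
\begin{equation}\label{eq:triangle}
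P_y\otimes_\F\Hom^\bullet(P_y,M)\to M\to F_yM\to .
\end{equation}
Hence $F_yM\cong M$ if $\Hom^\bullet(P_y,M)=0$, and $F_yM\cong\cone(a)$ if
this space has a single basis element $a$. In particular $F_yP_z\cong P_z$
for distant $y$ and $z$. The triangle also gives
$F_yP_y\cong P_y[1]\sh{-d-1}$.

We need the conjugation principle of Seidel and Thomas for bimodules.

\begin{lemma}\label{lem:conj}
If $Y\in\DPic^\Z(A)$ sends $P_y$ to a shift of $P_z$, then $YX_y=X_zY$.
\end{lemma}

\begin{proof}
Shift $Y$ so that $Ye_y\cong Ae_z$. This isomorphism is $p\mapsto p\eta$ for
some cycle $\eta\in e_zYe_y$. The map $e_yA\to e_zY$, $q\mapsto\eta q$, is
also a quasi-isomorphism: on homology it is the bijection
$\Hom^\bullet(P_y,A)\to\Hom^\bullet(YP_y,Y)\cong\Hom^\bullet(P_z,Y)$. So we
have quasi-isomorphisms of bimodule complexes
\[ Ye_y\otimes_\F e_yA\ \longleftarrow\ Ae_z\otimes_\F e_yA\
\longrightarrow\ Ae_z\otimes_\F e_zY. \]
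Followed by multiplication into $Y$, both give $p\otimes q\mapsto p\eta q$.
So the cones of the two multiplication maps, which are $YX_y$ and $X_zY$, are
isomorphic.
\end{proof}

Here is the calculation on which everything rests.

\begin{lemma}\label{lem:key}
Let $y$ and $z=y+\ve_J$ be neighbours. Suppose that each of the vertices
$v_1,\ldots,v_m$, $m\geq0$, either equals $y+\ve_I$ for some
$\emptyset\neq I\subsetneq J$ or is distant from both $y$ and $z$. Then
\[ F_yF_{v_1}\cdots F_{v_m}F_z(P_y)\cong P_z[1]\sh{|J|-d-1}. \]
\end{lemma}

\begin{proof}
The space $e_zAe_y$ is spanned by $a=\xi_{J^c,z}$, so $M=F_zP_y$ is the cone
of $a:P_z\sh{|J|-d-1}\to P_y$. The long exact sequence computes
$\Hom^\bullet(P_v,M)$ from the kernel and cokernel of
\[ e_vAe_z\to e_vAe_y,\qquad b\mapsto ba. \]
For $v=v_k$ this map is bijective: either both spaces vanish, or it sends the
basis element $\xi_{J\setminus I,v}$ to the basis element $\pm\xi_{I^c,v}$.
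Thus $F_{v_k}M\cong M$. For $v=y$ it is injective with image $\F x_y$. Thus
$\Hom^\bullet(P_y,M)$ is spanned by the canonical map $P_y\to M$, and $F_yM$
is the cone of that map, which is $P_z[1]\sh{|J|-d-1}$.
\end{proof}

\subsection{Higher braid relations}

Each $(d+1)$-cycle in $Q$ uses every label once, so its vertices are pairwise
neighbours. Conversely, neighbours $y$ and $y+\ve_I$ lie on such a cycle, by
Lemma \ref{lem:paths}(i) applied to $I$ and then to $I^c$. So two vertices
are distant exactly when no $(d+1)$-cycle contains both.

\begin{definition}[\cite{g}]
The group $G^d_s$ has generators $s_y$ for $y\in Q_0$. The generators at
distant vertices commute, and
\[ s_{v_1}s_{v_2}\cdots s_{v_m}s_{v_1}=s_{v_2}\cdots s_{v_m}s_{v_1}s_{v_2} \]
whenever $v_1,\ldots,v_m$, $m\geq2$, occur in this order around a
$(d+1)$-cycle.
\end{definition}

For $d=1$ this is Artin's presentation of the braid group on $s+1$ strands.

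\begin{theorem}\label{thm:action}
There is a homomorphism $\psi:G^d_s\to\DPic^\Z(A)$ with $\psi(s_y)=X_y$.
Forgetting the grading gives a homomorphism to $\DPic(A)$, so $G^d_s$ acts on
the bounded derived categories of graded and of ungraded $A$-modules.
\end{theorem}

\begin{proof}
If $y$ and $z$ are distant then $F_yP_z\cong P_z$. If $v_1,\ldots,v_m$ lie in
order on a $(d+1)$-cycle, then Lemma \ref{lem:key} with $y=v_2$ and $z=v_1$
shows that $F_{v_2}\cdots F_{v_m}F_{v_1}$ sends $P_{v_2}$ to a shift of
$P_{v_1}$. In each case Lemma \ref{lem:conj} gives the relation.
\end{proof}

\subsection{Translation and rotation}\label{ss:rotation}

Replacing $I$ by its complement if necessary, every pair of neighbours has
the form
\begin{equation}\label{eq:pair}
y,\quad y+\ve_I\qquad\text{with }\emptyset\neq I\subseteq\{1,\ldots,d\},
\end{equation}
and then $y$ has the smaller height. Call a listing of a set $S\subseteq Q_0$
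\emph{admissible} if the lower of any two neighbours comes first. Let $c(S)$
be the product of the $s_y$, $y\in S$, written from left to right in an
admissible order. It does not depend on the order, because generators at
distant vertices commute. Put $C(S)=\psi(c(S))$.

For $p\in\N^{d+1}$, let $\Delta_p$ be the set of vertices $y$ with
$y_i\geq p_i$ for all $i$. Grant's Coxeter element is $c(Q_0)=c(\Delta_0)$,
and his \emph{longest element} is
\[ w^d_s=c(\Delta_{(s-1)\delta_d})\cdots c(\Delta_{\delta_d})\,c(\Delta_0). \]
It has $\sum_{n=1}^s\binom{d+n-1}{d}=\binom{d+s}{d+1}$ letters. We argue by
induction over the simplices $\Delta_p$, so the algebra never changes. Write
$n=s-|p|$, and put
\[ C_p=C(\Delta_p),\qquad
W_p=C_{p+(n-1)\delta_d}\cdots C_{p+\delta_d}C_p . \]
Thus $W_0=\psi(w^d_s)$. We have $W_p=1$ if $n=0$, and $W_p=W_{p+\delta_d}C_p$
if $n\geq1$.

First we show that $C_p$ translates $\Delta_{p+\delta_0}$ to
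$\Delta_{p+\delta_d}$.

\begin{proposition}\label{prop:translate}
If $y\in\Delta_{p+\delta_0}$ then
$C_pP_y\cong P_{y-\delta_0+\delta_d}[1]\sh{-1}$. Consequently
\begin{equation}\label{eq:other}
W_p=C_pC_{p+\delta_0}\cdots C_{p+(n-1)\delta_0}.
\end{equation}
\end{proposition}

\begin{proof}
Let $J=\{1,\ldots,d\}$ and $z=y+\ve_J=y-\delta_0+\delta_d\in\Delta_p$. List
$\Delta_p$ admissibly. By \eqref{eq:pair}, any neighbour of $y$ listed after
$y$, and any neighbour of $z$ listed before $z$, has the form $y+\ve_I$ with
$I\subseteq J$. All vertices of this form lie in the segment of the list from
$y$ to $z$. So the twists to the right of this segment fix $P_y$, those to
its left fix $P_z$, and Lemma \ref{lem:key} applies to the segment itself.
This proves the first claim.

By Lemma \ref{lem:conj}, we get $C_pX_y=X_{y-\delta_0+\delta_d}C_p$ for all
$y\in\Delta_{p+\delta_0}$. Translation by $\delta_d-\delta_0$ takes a word
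defining $W_{p+\delta_0}$ to one defining $W_{p+\delta_d}$. Hence
$C_pW_{p+\delta_0}=W_{p+\delta_d}C_p=W_p$, and iterating gives
\eqref{eq:other}.
\end{proof}

Let $R=A_\tau$. Then $RP_y\cong P_{\tau y}$, so $RX_yR^{-1}=X_{\tau y}$ by
Lemma \ref{lem:conj}.

\begin{proposition}\label{prop:rotate}
We have $RW_pR^{-1}=W_{\tau p}$.
\end{proposition}

\begin{proof}
Slice $\Delta_p$ into the layers $L_j=\{y\in\Delta_p : y_d=p_d+n-j\}$,
$1\leq j\leq n$, and put $b_j=C(\tau L_j)$. The map $\tau$ preserves
neighbours, and by \eqref{eq:height} it changes all heights in $L_j$ by the
same amount. So $b_j=R\,C(L_j)R^{-1}$.

In a pair \eqref{eq:pair}, the last coordinate weakly increases and the
zeroth coordinate weakly decreases. Therefore
\[ C_{p+(n-j)\delta_d}=C(L_j)\cdots C(L_1),\qquad
C_{\tau p+(n-j)\delta_0}=b_1\cdots b_j. \]
Using the definition of $W_p$, and \eqref{eq:other} for $W_{\tau p}$, our
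claim becomes
\begin{equation}\label{eq:garside}
(b_1)(b_2b_1)\cdots(b_n\cdots b_1)=(b_1\cdots b_n)\cdots(b_1b_2)(b_1).
\end{equation}
Corresponding coordinates of neighbours differ by at most $1$, so
$b_ib_j=b_jb_i$ when $|i-j|\geq2$. On the right hand side we may therefore
collect the last letters of the brackets at the end of the word, where they
form $b_n\cdots b_1$. What remains is the right hand side for $n-1$, and
\eqref{eq:garside} follows by induction.
\end{proof}

\begin{proposition}\label{prop:proj}
Let $p,q\in\N^{d+1}$ with $p+q\in Q_0$, so that $n=|q|+1$. Then
\[ W_pP_{p+q}\cong P_{p+\tau^{-1}q}[n]\sh{-d-n}. \]
\end{proposition}

\begin{proof}
We use induction on $n$, for all $p$ at once. If $n=1$ then $q=0$ and
$W_p=X_p$, and the claim was noted after \eqref{eq:triangle}. Let $n\geq2$.
By Proposition \ref{prop:rotate}, the claims for $(p,q)$ and
$(\tau p,\tau q)$ are equivalent. As $q\neq0$, we may rotate until
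$q_0\geq1$. Now Proposition \ref{prop:translate} and the inductive hypothesis
give
\begin{align*}
W_pP_{p+q}=W_{p+\delta_d}C_pP_{p+q}
&\cong W_{p+\delta_d}P_{(p+\delta_d)+(q-\delta_0)}[1]\sh{-1}\\
&\cong P_{p+\delta_d+\tau^{-1}(q-\delta_0)}[n]\sh{-d-n}.
\end{align*}
Since $\tau^{-1}\delta_0=\delta_d$, this is the required module.
\end{proof}

\subsection{The action of the longest element}

Proposition \ref{prop:proj} will show at once that $w^d_s$ acts as a shift
and a twist by some automorphism. To identify the automorphism we use a
trace, for which we forget the grading.

An endomorphism $f$ of a finite direct sum of modules $P_y$ is a matrix
$(a_{kl})$ over $A$, and we set $\tr f=\sum_kt(a_{kk})$. Because $t$ is
symmetric, $\tr(fg)=\tr(gf)$. For an endomorphism of a bounded complex of
projectives, set $\tr f=\sum_i(-1)^i\tr f^i$. This vanishes on null-homotopic
maps, and so is unchanged under conjugation by a homotopy equivalence.

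\begin{lemma}\label{lem:trace}
For every endomorphism $f$ of a bounded complex $M$ of projectives,
$\tr(F_yf)=\tr f$.
\end{lemma}

\begin{proof}
On $(F_yM)^i=M^i\oplus(P_y\otimes_\F e_yM^{i+1})$, the map $F_yf$ is
$f^i\oplus(1\otimes f^{i+1})$. The matrix entries of the second summand are
scalar multiples of $e_y$, and $t(e_y)=0$.
\end{proof}

\begin{theorem}\label{thm:longest}
In the derived category of graded bimodules,
\[ \psi(w^d_s)\cong{}_\tau A[s]\sh{-d-s}. \]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:proj} with $p=0$, the complex
$W_0=\bigoplus_yW_0e_y$ has homology in one degree only. So
$W_0\cong H[s]\sh{-d-s}$, where $H$ is a graded bimodule with
$He_y\cong Ae_{\tau^{-1}y}$. Summing these isomorphisms identifies $H$ with
$A$ as a left module. Thus $H\cong A_\sigma$ for a graded algebra map
$\sigma$ with $\sigma(e_y)=e_{\tau^{-1}y}$. This is the map
$\End(A)\to\End(W_0A)$ induced by an equivalence, so it is bijective.

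Let $f$ be right multiplication by $a$ on $A$. Then $W_0f$ is identified with
right multiplication by $\sigma(a)$ on $A[s]$, so Lemma \ref{lem:trace} gives
$t(a)=(-1)^st(\sigma(a))$. We also know that $t\circ\tau=(-1)^st$. Hence
$\sigma\tau$ preserves $t$ and fixes every $e_y$, and it is inner by Lemma
\ref{lem:inner}. Therefore $H\cong A_{\tau^{-1}}\cong{}_\tau A$.
\end{proof}

\begin{remark}
Two points matter when comparing this formula with \cite[Sections 4.6 and
4.7]{g}. First, the sign $(-1)^s$ in $\tau$ refers to the anticommuting
arrows $\xi_{i,y}$. This matches Grant's construction of $\tau$ on the
quadratic dual of the preprojective algebra. Second, the subscript $\tau$ is
printed on the right in \cite{g}. With the conventions above it belongs on
the left: $A_\tau$ sends $P_{100}$ to $P_{010}$, whereas Section
\ref{ss:example} gives $P_{001}$.
\end{remark}

\section{Equivariant sheaves}

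Let $\F=\C$ and $G=C_{n_1+1}\times\cdots\times C_{n_d+1}$. For
$1\leq i\leq d$, let $\chi_i$ be the character of $G$ obtained from a
faithful character of the $i$th factor, and put
$\chi_0=(\chi_1\cdots\chi_d)^{-1}$. Then $U=\chi_0\oplus\cdots\oplus\chi_d$
has trivial determinant. The $G$-equivariant coherent sheaves on
$\operatorname{Spec}\Sym(U)=\C^{d+1}$ are the modules over the skew group
algebra $B=\Sym(U)\#G$.

For $y\in\Z^{d+1}$ put $\chi(y)=\prod_{i=1}^d\chi_i^{u_i(y)+1}$, so that
$\chi(y+\ve_i)=\chi(y)\chi_i$ for $0\leq i\leq d$. For $y\in Q_0$, let $S_y$
be the skyscraper sheaf at the origin on which $G$ acts by $\chi(y)$.

We recall what we need about twists in $\Db(B\text{-mod})$. Because $\det U$
is trivial, equivariant Serre duality gives
$\Ext^j(S_y,M)\cong\Ext^{d+1-j}(M,S_y)^*$, naturally in $M$
\cite[Section 4]{bkr}. So $S_y$ is spherical as soon as
$\Ext^\bullet(S_y,S_y)=\C\oplus\C[-d-1]$. The twist $T_S$ at a spherical
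object $S$ fits in the evaluation triangle, as in \eqref{eq:triangle}, and
depends only on $S$ up to isomorphism and shift. It is an autoequivalence,
and $T_ST_{S'}\cong T_{T_SS'}T_S$ for spherical $S$ and $S'$
\cite[Proposition 2.10 and Lemma 2.11]{st}.

\begin{theorem}\label{thm:sheaves}
If every $n_i\geq s$, then the objects $S_y$ are spherical and
$s_y\mapsto T_{S_y}$ defines an action of $G^d_s$ on $\Db(B\text{-mod})$.
\end{theorem}

\begin{proof}
By the Koszul resolution, the Yoneda algebra of the skyscraper sheaf at the
origin is $\bigwedge U^*$. Taking invariants, $\Ext^\bullet_B(S_y,S_z)$ has a
basis consisting of the monomials $\xi_I$ with $\chi(y+\ve_I)=\chi(z)$, and
composition is the exterior product up to sign.

The condition on $I$ says that $n_i+1$ divides $u_i(y)-u_i(z)+u_i(\ve_I)$ for
every $i$. This integer has absolute value at most $(s-1)+1\leq n_i$. So the
condition is equivalent to $y+\ve_I=z$, and the objects $S_y$ have the same
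Hom spaces and the same multiplication rule \eqref{eq:mult} as the modules
$P_y$. In particular, they are spherical.

The proof of Lemma \ref{lem:key} used only these data and the evaluation
triangle, so it applies to the $S_y$, with each grading shift $\sh{-k}$
replaced by $[-k]$. The proof of Theorem \ref{thm:action} then applies too,
with repeated use of $T_ST_{S'}\cong T_{T_SS'}T_S$ in place of Lemma
\ref{lem:conj}.
\end{proof}

\end{document}
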